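# Firefighting on the square grid: a short proof of the surviving-rate bounds, and the limit 5/8

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Gavenčiak, Kratochvíl and Prałat states that the surviving rate of the $n\times n$ grid lies between $5/8+o(1)$ and $67243/105300+o(1)$. Their upper bound rests on a computer-assisted calculation in eight cases. We prove the theorem, with the smaller upper constant $51/80$, from one counting lemma and one elementary integration. A further argument shows that the surviving rate tends to $5/8$, as they conjectured.

## 1. Introduction

In Hartnell's firefighter game [4], a fire starts at a vertex $o$ of a graph. In each round $1,2,\dots$, the firefighter protects one vertex that is not burning, and the fire then spreads to all unprotected neighbours of burning vertices. Both states are permanent. We allow the firefighter to pass, which never helps.

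A vertex is *saved* if it never burns. For the grid $G=P_n\square P_n$ with $n\ge2$, let $\operatorname{sn}(o)$ be the largest number of vertices that can be saved. The *surviving rate* is
$$\rho_n=n^{-4}\sum_{o\in G}\operatorname{sn}(o).$$

**Previous results.** As reported in [3], Cai and Wang announced that $5/8+o(1)\le\rho_n\le 37/48+o(1)$. The best result I know of is Theorem 1 of Gavenčiak, Kratochvíl and Prałat [3]:
$$\frac58+o(1)\le\rho_n\le\frac{67243}{105300}+o(1),\qquad \frac{67243}{105300}=0.63858\ldots\tag{1}$$
They show that at most $r$ vertices at distance $r$ from $o$ can be saved. They then divide the starting positions into eight regions, integrate a piecewise formula over each, and refer to a Maple worksheet for the calculations. I know of no other proof. They also conjecture that $\rho_n\to5/8$, and that $\operatorname{sn}(o)\sim n^2/4$ when $o$ is the centre [3, Conjectures 2 and 8].

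**What is new.** Section 2 gives a short, self-contained proof of the following strengthening of (1).

**Theorem A.** $\displaystyle \frac58-O(1/n)\le\rho_n\le\frac{51}{80}+O(1/n)$, where $51/80=0.6375$.

Two observations replace the case analysis. First, beyond the ends of the row and column through $o$, the shadow cast by protected vertices shrinks at each step. Second, this gains enough that we can concede every vertex outside a single ball. We therefore never need the sizes of the individual distance classes.

Section 3, which is not needed for Theorem A, extends the argument to prove both conjectures.

**Theorem B.** Let $E\le N\le S\le W$ be the distances from $o$ to the four sides of the grid. Then, uniformly in $o$,
$$nW-NS\le \operatorname{sn}(o)\le nW-NS+O(n).$$
In particular, $\rho_n=5/8+O(1/n)$, and $\operatorname{sn}(o)=n^2/4+O(n)$ at the centre.

The lower-bound strategy is the one in [3]; see [5, 6] for earlier work on grid strategies. Counting by distance from the source goes back to Fogarty [2] and to Develin and Hartke [1]. None of their results is assumed below. Section 4 records an error in the calculation in [3], which Theorem A repairs.

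## 2. Proof of Theorem A

Put $o$ at the origin. By symmetry we may take
$$G=([-W,E]\times[-S,N])\cap\mathbb Z^2,\qquad E\le N\le S\le W,\qquad E+W=N+S=n-1.$$
The *level* of $z=(x,y)$ is $|z|=|x|+|y|$. We write $t_+=\max(t,0)$.

Define $0\le\eta\le\xi\le\frac12$ by $W=(\frac12+\xi)(n-1)$ and $S=(\frac12+\eta)(n-1)$. The average of a fixed Lipschitz function $F(\xi,\eta)$ over all starting vertices is $\langle F\rangle+O(1/n)$, where
$$\langle F\rangle=8\int_0^{1/2}\!\!\int_0^{\xi}F\,d\eta\,d\xi .$$
In particular, $\langle\xi\rangle=\frac13$, $\langle\xi^2\rangle=\frac18$ and $\langle\eta^2\rangle=\frac1{24}$.

### 2.1 The lower bound

Set
$$f(y)=y\quad(1\le y\le N),\qquad f(-y)=\min(y,N)+1\quad(0\le y\le S).$$
The vertices $(-f(y),y)$ form a wall with one vertex in each row. Their levels are $2,4,\dots,2N$ above the axis, and $1,3,\dots,2N+1,2N+2,\dots,n$ on and below it. These levels are distinct. So each wall vertex in $G$ can be protected in the round equal to its level, before the fire reaches it.

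Since $f$ changes by at most one between consecutive rows, the fire cannot cross the wall. Hence
$$\operatorname{sn}(o)\ge\sum_{y=-S}^{N}\bigl(W+1-f(y)\bigr)=nW-NS.\tag{2}$$
After division by $n^2$, the right side is $\frac14+\xi+\eta^2+O(1/n)$. Its average is $\frac14+\frac13+\frac1{24}=\frac58$, up to $O(1/n)$.

### 2.2 The counting lemma

Fix any play of the game. We work in all of $\mathbb Z^2$, regarding vertices outside $G$ as never protected.

The *parents* of a vertex are its neighbours one level lower. Call the origin *prompt*. Recursively, call another vertex $z$ prompt if it has a prompt parent and is not protected in rounds $1,\dots,|z|$. All other vertices are *late*. The parents of a vertex of $G$ lie in $G$, so every prompt $z\in G$ catches fire in round $|z|$. Thus **every saved vertex is late**.

A *guard* is a late vertex with a prompt parent. Let

- $u_r$ be the number of late vertices on level $r$;
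- $v_r$ be the number of these that lie in $G$;
- $g_r$ be the number of guards on levels at most $r$.

Each guard $z$ is protected by round $|z|$, so $g_r\le r$.

For $r\ge1$, view level $r$ as a cycle of length $4r$ by joining diagonally adjacent points. An *arc* is a maximal run of late vertices on this cycle. Let $\lambda_r$ be the number of arcs that contain no vertex of a coordinate axis.

**Lemma.**

(i) For $r\ge1$ we have $u_r=g_r-\sum_{i=1}^{r-1}\lambda_i$. In particular, $v_r\le u_r\le g_r\le r$.

(ii) For $r\ge W$ we have $v_{r+1}-g_{r+1}\le v_r-g_r$, and the inequality is strict if $v_r>0$.

*Proof.* The late vertices on level $r+1$ are its $g_{r+1}-g_r$ guards together with the vertices whose parents are all late. An axis vertex has one parent, which lies on the same half-axis. The other vertices of level $r+1$ correspond bijectively, through their two parents, to the edges of the cycle on level $r$.

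(i) Clearly $u_1=g_1$. Suppose the formula holds for $r$. Then $u_r\le r$, so every arc is a path containing at most one axis vertex. An arc with $a$ vertices has $a-1$ edges. It therefore produces $a$ vertices with only late parents if it contains an axis vertex, and $a-1$ otherwise. Hence $u_{r+1}=u_r-\lambda_r+g_{r+1}-g_r$.

(ii) For $r\ge W$, no vertex of $G$ on level $r+1$ lies on an axis. Those with only late parents therefore correspond to edges spanned by the $v_r$ late vertices of $G$ on level $r$. These vertices form a proper subset of the cycle, so they span at most $(v_r-1)_+$ edges. ∎

Let $W\le s\le R$, and suppose that $v_r=0$ for exactly $k$ levels $r\in[s,R)$. Summing (ii) gives $v_r-g_r\le v_s-g_s-(r-s-k)$, that is,
$$v_r\le s+k-(g_s-v_s)-(r-g_r)\qquad(s\le r<R).\tag{3}$$
Both terms in parentheses are nonnegative.

### 2.3 The upper bound

Take $s=W$ and $R=W+\lfloor E/2\rfloor$. By (3), each of the $R-W-k$ nonzero terms $v_r$ with $W\le r<R$ is at most $W+k$. Since $R-W\le W$,
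$$\sum_{r<R}v_r\le\frac{W^2}{2}+(R-W-k)(W+k)\le\frac{W^2}{2}+(R-W)W\le\frac{nW}{2}.$$

We concede all vertices of level at least $R$. In a quadrant whose far corner has level $D$, these vertices lie within distance $D-R$ of that corner. So there are at most $\frac12(D-R)_+^2+O(n)$ of them.

Up to $O(1/n)$, the four values of $(D-R)/n$ are $\frac14+\frac\xi2\pm\eta$ and $\frac14-\frac{3\xi}2\pm\eta$. Therefore
$$\frac{\operatorname{sn}(o)}{n^2}\le\Bigl(\frac14+\frac\xi2\Bigr)+\Bigl(\frac14+\frac\xi2\Bigr)^2+\eta^2+\frac12\sum_{\pm}\Bigl(\frac14-\frac{3\xi}2\pm\eta\Bigr)_+^2+O(1/n).$$
The first three terms have total mean $\frac5{16}+\frac34\langle\xi\rangle+\frac14\langle\xi^2\rangle+\langle\eta^2\rangle=\frac{61}{96}$. The fourth has mean
$$4\int_0^{1/2}\!\!\int_{-\xi}^{\xi}\Bigl(\frac14-\frac{3\xi}2+\eta\Bigr)_+^2d\eta\,d\xi
=\frac43\int_0^{1/2}\Bigl[\Bigl(\frac14-\frac\xi2\Bigr)^3-\Bigl(\frac14-\frac{5\xi}2\Bigr)_+^3\Bigr]d\xi=\frac1{480}.$$
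Since $\frac{61}{96}+\frac1{480}=\frac{51}{80}$, this proves Theorem A, and hence (1). ∎

## 3. Proof of Theorem B

Fix a play, and let $\Sigma$ be the number of saved vertices on levels less than $n$. We will show that
$$\Sigma\le\frac{W^2}2+EW-\frac{E^2}2+O(n).\tag{4}$$
Only the two western quadrants can reach level $n$. They contain at most $\frac12(N-E)^2+\frac12(S-E)^2+O(n)$ vertices of level at least $n$. Adding this to (4) and using $N+S=E+W=n-1$ gives $\operatorname{sn}(o)\le nW-NS+O(n)$. Together with Section 2.1, this proves Theorem B.

The idea behind (4) is a trade-off. Wide late strips along the axes carry late vertices out of the grid. If the strips are narrow, the fire can enter the late region sideways.

### Step 1. Late vertices outside the grid

We use four *frames* $i=1,\dots,4$, obtained by rotating each half-axis in turn to the positive $x$-axis. In frame $i$, for $x\ge0$, put
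$$c_i(x)=\min\{|y|:(x,y)\text{ is prompt}\},\qquad \min\varnothing=\infty.$$
Then $c_i(0)=0$. Following prompt parents back towards the origin shows that $c_i$ is nondecreasing. Set
$$m=\min\Bigl(E,\sum_i c_i(E)\Bigr),\qquad d=E-m.$$

Let $1\le j\le E$. In frame $i$, the vertices $(W+j-|y|,y)$ with $|y|<\min(j,c_i(E))$ are late and have level $W+j$. Their first coordinate exceeds $W$, while $|y|<W$. So they lie outside $G$, and different frames give different vertices. Hence
$$v_{W+j}\le u_{W+j}-2\min(j,m)+4.\tag{5}$$
In particular,
$$v_{W+j}\le W-j+4\qquad(1\le j\le m).\tag{6}$$
If $d=0$, then (6) and the bound $v_r\le r$ for $r\le W$ already give (4). Assume from now on that $d>0$.

Put $s=W+m+1$. Of the $d$ levels in $[s,n)$, let $T$ be the set of those with $v_r>0$. Write $q=|T|$ and $k=d-q$. Part (i) of the Lemma and (5) with $j=m+1$ give
$$g_s-v_s\ge 2m-4+\sum_{x=1}^E\lambda_x.$$
Thus (3), with $R=n$, yields
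$$v_r\le W-m+k+5-\sum_{x=1}^E\lambda_x-(r-g_r)\qquad(r\in T).\tag{7}$$

### Step 2. Sideways paths

Let $X$ be the set of $x\in\{1,\dots,E\}$ such that $c_i(x)=c_i(x-1)$ for all four $i$. The functions $c_i$ increase by a total of $m$ on $[0,E]$, so $|X|\ge d$.

Take $x\in X$ and a frame $i$ in which $(x,0)$ is late. Put $c=c_i(x)$, so that $1\le c\le m$. Reflect if necessary so that $(x,-c)$ is prompt. The arc through $(x,0)$ contains no other axis vertex, so it has the form
$$A=\{(x-|y|,y):-b\le y\le a\},\qquad 0\le a,b<x.$$
Call the path
$$\{(x,y):-c<y\le a\}$$
a *rib of depth $x$*, and call $(x,-c)$ its *root*. The rib and its root lie in $[-E,E]^2\cap\mathbb Z^2\subseteq G$, on levels less than $n$. The root catches fire in round $x+c<s$. We need three further facts.

**(a) The rib has at least $|A|$ vertices.** If $-b\le y\le a$ and $y\ne0$, then every shortest path from the origin to $(x,y)$ or to $(x-1,y)$ meets $A$. So both vertices are late. Since $(x,-c)$ is prompt, we get $c>b$, and hence $a+c\ge|A|$.

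**(b) Every rib vertex is late, and none is a guard.** For each rib vertex $(x,y)$, both $(x,y)$ and $(x-1,y)$ are late. For $y>0$ this was shown in (a). For $y\le0$ it follows from $c_i(x)=c_i(x-1)=c$. The other parent of $(x,y)$, if there is one, lies on the rib.

**(c) Distinct ribs are disjoint.** Only ribs from perpendicular frames could meet. Suppose they do, say at $(x,y)$ with $x,y>0$. Then the segments from $(x,y)$ to $(x,0)$ and to $(0,y)$ consist of late vertices. Every shortest path from the origin to level $x+y$ in this closed quadrant meets one of these segments. So $u_{x+y}\ge x+y+1$, contrary to the Lemma.

### Step 3. Counting

For $x\in X$, let $\beta_x$ be the number of vertices on ribs of depth $x$ that eventually burn. Let $p_x(r)$ be the number of vertices on these ribs that are protected by round $r$. By (b) and (c),
$$\Sigma\le\sum_{r<n}v_r-\sum_{x\in X}\beta_x,\qquad\sum_{x\in X}p_x(r)\le r-g_r.$$
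Use $v_r\le u_r\le r$ for $r\le W$, and use (6) and (7) on the remaining levels. This gives
$$\Sigma\le\frac{W^2}2+mW-\frac{m^2}2+q(W-m+k)-\sum_{x\in X}\gamma_x+O(n),\tag{8}$$
where
$$\gamma_x=(x-u_x)+\beta_x+q\lambda_x+\sum_{r\in T}p_x(r).$$
All four terms of $\gamma_x$ are nonnegative. We claim that $\gamma_x\ge\min(x,q)$.

- If $\lambda_x\ge1$, then $\gamma_x\ge q$.
- Suppose some rib of depth $x$ contains a vertex that is ever protected. Take the first such vertex from the root, and let $h$ be the number of rib vertices before it. Those $h$ vertices burn, so the chosen vertex must be protected by round $s+h$. Thus $p_x(r)\ge1$ for all but at most $h$ elements of $T$, and $\gamma_x\ge h+(q-h)=q$.
- Otherwise every arc on level $x$ has a rib, and all these ribs burn completely. By (a), $\beta_x\ge u_x$, so $\gamma_x\ge x$.

This proves the claim. Since $|X|\ge d$ and $q=d-k$,
$$\sum_{x\in X}\gamma_x\ge\int_0^d\min(x,q)\,dx=\frac{d^2-k^2}{2}.$$
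Also,
$$q(W-m+k)=q(W-E)+(d-k)(d+k)\le d(W-E)+d^2-k^2.$$
Substituting both bounds into (8) and using $m+d=E$, we obtain
$$\Sigma\le\frac{W^2}2+mW-\frac{m^2}2+d(W-E)+\frac{d^2}2+O(n)=\frac{W^2}2+EW-\frac{E^2}2+O(n).$$
This is (4), and Theorem B follows. ∎

## 4. A remark on the earlier calculation

The inequality $v_r\le r$, which is essentially Lemma 7 of [3], does not by itself give the constant in (1). Case 5 of the appendix in the arXiv version of [3] uses $1-\xi/2+\eta/2\le\frac12+\xi$, in our notation. This fails, for example, at the point $(\xi,\eta)=(0.3,0.2)$ of that region.

To see that the error matters, let $L_r$ be the number of vertices of $G$ on level $r$. That method bounds $\operatorname{sn}(o)$ by $\sum_r\min(r,L_r)$. We have $L_r\ge r$ for $r\le W$. For $r>W$ we have $L_r\ge(W+N-r)_++(W+S-r)_+$, and this nonincreasing expression equals $r$ at $r=W+E/3$. Hence, up to $O(n)$, the sum is at least
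$$\tfrac12\bigl(W+\tfrac E3\bigr)^2+\tfrac12\bigl(N-\tfrac E3\bigr)^2+\tfrac12\bigl(S-\tfrac E3\bigr)^2=(n-1)W-NS+\tfrac13E^2 .$$
The normalised mean of this expression tends to $\frac58+\frac1{72}=\frac{67275}{105300}$, which exceeds the constant in (1). Some additional input, such as part (ii) of the Lemma, is therefore needed to prove (1) as stated.

## References

1. M. Develin and S. G. Hartke, *Fire containment in grids of dimension three and higher*, Discrete Appl. Math. 155 (2007), 2257–2268; arXiv:math/0409195.
2. P. Fogarty, *Catching the fire on grids*, M.Sc. thesis, University of Vermont, 2003.
3. T. Gavenčiak, J. Kratochvíl and P. Prałat, *Firefighting on square, hexagonal, and triangular grids*, Discrete Math. 337 (2014), 142–155; arXiv:1305.7076. Statement numbers refer to the arXiv version.
4. B. Hartnell, *Firefighter! An application of domination*, presentation at the 25th Manitoba Conference on Combinatorial Mathematics and Computing, 1995.
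5. G. MacGillivray and P. Wang, *On the firefighter problem*, J. Combin. Math. Combin. Comput. 47 (2003), 83–96.
6. P. Wang and S. A. Moeller, *Fire control on graphs*, J. Combin. Math. Combin. Comput. 41 (2002), 19–34.
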